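# Constant NLS states on compact graphs: an elementary proof of minimality, stability and instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cacciapuoti, Dovetta and Serra found the mass at which the constant solution of the focusing NLS on a compact metric graph loses local minimality and orbital stability. They also showed that this solution is a ground state for small mass. We give a short, self-contained proof of these results, using only the fundamental theorem of calculus, Poincaré's inequality and two explicit Lyapunov functions. A separate last section recovers their estimates for the critical power and proves their conjecture on critical ground states.

## 1. The theorem and previous work

Let $\mathcal G$ be a connected compact metric graph of total length $\ell$. Write $\|\cdot\|$ for the $L^2$ norm and $\langle v\rangle=\ell^{-1}\int_{\mathcal G}v$ for the mean. The space $H^1$ consists of the continuous complex functions that are $H^1$ on each edge, with norm $\|v'\|+\|v\|$.

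Let $A=-d^2/dx^2$ be the Kirchhoff Laplacian. It has eigenvalues $0=\lambda_1<\lambda_2\le\lambda_3\le\dots\to\infty$ and a real orthonormal basis of eigenfunctions $\varphi_k$. For $v\in H^1$ and $\xi\in\mathcal G$,

$$
\|v-v(\xi)\|_\infty\le\int_{\mathcal G}|v'|,
\qquad
\lambda_2\|v-\langle v\rangle\|^2\le\|v'\|^2 . \tag{1}
$$

We consider the equation and energy

$$
iu_t=Au-f(u),\quad f(z)=|z|^{p-2}z,
\qquad
E(u)=\frac12\|u'\|^2-\frac1p\int_{\mathcal G}|u|^p .
$$

Fix a mass $\mu>0$ and put

$$
H^1_\mu=\{u\in H^1:\|u\|^2=\mu\},\qquad
\kappa=\sqrt{\mu/\ell},\qquad
d(u)=\min_{\theta\in\mathbb R}\|u-e^{i\theta}\kappa\|_{H^1}.
$$

A *ground state* is a minimizer of $E$ on $H^1_\mu$. The constant $\kappa$ is *orbitally stable* if for every $\varepsilon>0$ there is $\delta>0$ such that every solution with $d(u(0))<\delta$, of any mass, satisfies $\sup_t d(u(t))<\varepsilon$. Otherwise it is *orbitally unstable*.

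As in [CDS], we use the standard fact that an $H^1$ solution exists, and conserves mass and energy, for as long as $d(u(t))$ stays small. The appendix recalls the proof.

**Theorem 1** ([CDS, Theorems 2.1 and 2.2], with $\mu_2$ made explicit). *Let $2<p\le 6$ and*

$$
\mu_1=\ell\Big(\frac{\lambda_2}{p-2}\Big)^{\frac2{p-2}},
\qquad
\mu_2=\ell\Big(\frac{p}{6(p-2)\ell^2}\Big)^{\frac2{p-2}} .
$$

**(a)** *If $\mu<\mu_1$, then $\kappa$ is a local minimizer of $E$ on $H^1_\mu$, strict up to phase, and is orbitally stable.*

**(b)** *If $\mu>\mu_1$, then $\kappa$ is not a local minimizer of $E$ on $H^1_\mu$ and is orbitally unstable.*

**(c)** *If $\mu<\mu_2$, then $\kappa$ is a ground state, and the only one up to phase.*

### Previous proofs

The simplest earlier proof that I know for general graphs is the original one.

- For (a) and (b), [CDS] computes the Hessian of $E$ on the manifold $H^1_\mu$. Stability then comes from the theory of Grillakis, Shatah and Strauss [GSS] and an eigenvalue count from [FGJS]. Instability is referred to the same discussion, which spells out only the stable case.
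- For (c), [CDS] uses Dovetta's existence theorems for ground states and three Gagliardo–Nirenberg inequalities [D]. It shows that ground states and their Lagrange multipliers tend to zero in $H^2\times\mathbb R$ as $\mu\to0$, and then applies the theorem on bifurcation from a simple eigenvalue. The case $p=6$ is treated separately, and no value of $\mu_2$ results.

Chang, Jeanjean and Soave [CJS, Proposition 2.1] extend the local minimality statements to $p>6$ by the same Hessian computation. For the circle with $p=4$, the minimizers are classified in [GLT] using elliptic functions.

### What is new

The proof in Section 2 uses none of these tools. The mass constraint is linear in the density $|u|^2$, so the two inequalities (1) apply directly to the density. The first gives (c), for all $p\le6$ at once, and the second gives (a). Nonlinear instability follows from one explicit quadratic form.

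The proof also gives an explicit $\mu_2$, equal to $1/2$ on every graph when $p=6$. The arguments for (a) and (b) work for every $p>2$. Section 3 contains further results and is not needed for Theorem 1.

Several ingredients are classical. The density variable goes back to Madelung, and the use of auxiliary functions for stability and instability to Lyapunov and Chetaev. The linear part of (7) below is the usual system for modulational instability. The removal of the zero mode by phase invariance and mass conservation appears, for plane waves on tori, in [FGL].

## 2. Proof of Theorem 1

Put $\gamma=(p-2)\kappa^{p-2}$. The hypotheses of (a), (b) and (c) then read

$$
\gamma<\lambda_2,\qquad \gamma>\lambda_2,\qquad 6\gamma\ell^2<p .
$$

For $0\ne u\in H^1$, let $\kappa_u=\|u\|/\sqrt\ell$ and $\rho=|u|^2/\kappa_u^2$. Note that $\kappa_u=\kappa$ on $H^1_\mu$. We have

$$
\langle\rho\rangle=1,\qquad |\rho'|\le\frac{2}{\kappa_u}\sqrt\rho\,|u'|, \tag{2}
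$$

and

$$
J(u):=E(u)-E(\kappa_u)=\frac12\|u'\|^2-\frac{\kappa_u^p}{p}\int(\rho^{p/2}-1). \tag{3}
$$

Since $\rho-1$ has mean zero, Taylor's formula gives

$$
\frac1p\int(\rho^{p/2}-1)=\Big(\frac{p-2}{8}+o(1)\Big)\|\rho-1\|^2
\qquad\text{as }\|\rho-1\|_\infty\to0 . \tag{4}
$$

### Proof of (c)

Let $u\in H^1_\mu$. The function $\rho$ takes the value $1$ somewhere. By (1), (2) and Cauchy–Schwarz, $\|\rho-1\|_\infty\le2\sqrt\ell\,\|u'\|/\kappa$. Using $\langle\rho\rangle=1$, we get

$$
\int(\rho^3-1)=\int(\rho-1)^2(\rho+2)\le3\ell\,\|\rho-1\|_\infty^2\le\frac{12\ell^2}{\kappa^2}\|u'\|^2 .
$$

With $\sigma=(p-2)/4\in(0,1]$, the weighted AM–GM inequality gives $\rho^{p/2}\le(1-\sigma)\rho+\sigma\rho^3$. Hence

$$
J(u)\ \ge\ \frac12\|u'\|^2-\frac{\gamma\kappa^2}{4p}\int(\rho^3-1)
\ \ge\ \frac12\Big(1-\frac{6\gamma\ell^2}{p}\Big)\|u'\|^2 . \tag{5}
$$

So $E(u)>E(\kappa)$ unless $u$ is constant. ∎

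### Proof of (a)

As $d(u)\to0$, we have $\kappa_u\to\kappa$ and $\rho\to1$ uniformly. By (1) and (2),

$$
\lambda_2\|\rho-1\|^2\le\|\rho'\|^2\le\frac{4+o(1)}{\kappa^2}\|u'\|^2 .
$$

Therefore (3) and (4) give

$$
J(u)\ge\frac12\Big(1-\frac{\gamma}{\lambda_2}-o(1)\Big)\|u'\|^2 .
$$

At some point $\xi$ we have $|u(\xi)|=\kappa_u$. Comparing $u$ with the constant $u(\xi)$ by (1), we find

$$
d(u)\le(1+\ell)\|u'\|+\sqrt\ell\,|\kappa_u-\kappa| .
$$

Thus there are $c,r>0$ such that

$$
\Lambda(u):=J(u)+(\kappa_u-\kappa)^2\ge c\,d(u)^2\qquad\text{whenever }d(u)\le r .
$$

On $H^1_\mu$ we have $\Lambda=E-E(\kappa)$. This proves local minimality, strict up to phase.

Moreover, $\Lambda$ is a function of mass and energy, so it is conserved, and $\Lambda(u)\to0$ as $d(u)\to0$. Given a small $\varepsilon\in(0,r)$, choose $\delta<\varepsilon$ so that $d(u)<\delta$ implies $\Lambda(u)<c\varepsilon^2$. If $d(u(0))<\delta$, the continuous function $d(u(t))$ can never reach $\varepsilon$. This proves orbital stability. ∎

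### Proof of (b)

For small real $s\neq0$, the function $u_s=\kappa\sqrt{1+s\varphi_2}$ lies in $H^1_\mu$, and $u_s\to\kappa$ as $s\to0$. By (3) and (4),

$$
J(u_s)=\frac{\kappa^2s^2}{8}\big(\lambda_2-\gamma+o(1)\big)<0 .
$$

So $\kappa$ is not a local minimizer. We prove instability in three steps.

**Step 1: remove the phase.** Let $u$ be a solution of mass $\mu$ with $d(u)$ small. Write $u=m(1+w)$, where $m=\langle u\rangle$. Then

$$
\langle w\rangle=0,\qquad |m|^2\big(1+\langle|w|^2\rangle\big)=\kappa^2,
$$

and $\|w\|_\infty\to0$ as $d(u)\to0$. Averaging the equation gives $im_t=-\langle f(u)\rangle$, and so

$$
iw_t=Aw-|m|^{p-2}\big[f(1+w)-(1+w)\langle f(1+w)\rangle\big].
$$

Now $f(1+w)=1+w+(p-2)\operatorname{Re}w+O(|w|^2)$. Denoting by a dot the derivative in $\tau=\gamma t$, we obtain

$$
i\dot w=\gamma^{-1}Aw-\operatorname{Re}w+R,\qquad R=O\big(|w|^2+\langle|w|^2\rangle\big). \tag{6}
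$$

In particular, $\|R\|\le C\|w\|_\infty\|w\|$.

For $k\ge2$, let $w_k=x_k+iy_k$ and $R_k$ be the coefficients of $w$ and $R$ along $\varphi_k$, and let $\nu_k=\lambda_k/\gamma$. Then (6) reads

$$
\dot x_k=\nu_ky_k+\operatorname{Im}R_k,\qquad
\dot y_k=(1-\nu_k)x_k-\operatorname{Re}R_k . \tag{7}
$$

**Step 2: a growing quadratic form.** Only finitely many $k\ge2$ have $\nu_k<1$, and $k=2$ is among them. Choose $\eta>0$ such that $2\eta\le\nu_k\le1-2\eta$ for these $k$. Define $V=\sum_{k\ge2}V_k$ by

$$
V_k=\begin{cases}2x_ky_k,&\nu_k<1,\\[2pt]-y_k^2-q_kx_k^2,&\nu_k\ge1,\end{cases}
\qquad q_k=1-\frac{1-\eta^2}{\nu_k}.
$$

In the second case $\eta^2\le q_k\le1$. So in both cases $|V_k|\le|w_k|^2$ and $|\nabla V_k|\le2|w_k|$.

If the terms $R_k$ are omitted from (7), the two cases give, respectively,

$$
\begin{aligned}
\dot V_k-2\eta V_k&=2\nu_ky_k^2+2(1-\nu_k)x_k^2-4\eta x_ky_k\ \ge\ 2\eta|w_k|^2,\\
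\dot V_k-2\eta V_k&=2\eta\,(y_k^2-\eta x_ky_k+q_kx_k^2)\ \ge\ \eta^3|w_k|^2 .
\end{aligned}
$$

With $R_k$ restored, we therefore have, for every $k\ge2$,

$$
\dot V_k-2\eta V_k\ge\eta^3|w_k|^2-2|w_k||R_k| .
$$

Multiply by $e^{-2\eta\tau}$, integrate in time, and then sum over $k$. Parseval's identity and Cauchy–Schwarz give

$$
e^{-2\eta\tau}V(\tau)-V(0)\ \ge\ \int_0^\tau e^{-2\eta s}\big(\eta^3-2C\|w\|_\infty\big)\|w\|^2\,ds .
$$

**Step 3: conclusion.** Fix $\varepsilon_0>0$ so small that Step 1 applies and $2C\|w\|_\infty\le\eta^3$ whenever $d(u)\le\varepsilon_0$. As long as the solution stays in this region, $\|w\|$ is bounded and

$$
\|w\|^2\ge V\ge V(0)\,e^{2\eta\tau}.
$$

Hence every solution of mass $\mu$ with $V(0)>0$ leaves the region in finite time.

Take $u(0)=c_\delta\big(1+\delta(1+i)\varphi_2\big)$, with $c_\delta>0$ chosen so that the mass is $\mu$. Then $V(0)=2\delta^2>0$, and $u(0)\to\kappa$ in $H^1$ as $\delta\to0$. So $\kappa$ is orbitally unstable. ∎

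This completes the proof of Theorem 1.

## 3. Complements for the critical power

A *bridge* is an edge whose removal disconnects $\mathcal G$. Let $B$ be the total length of the bridges. A graph with a cycle covering has $B=0$.

Choose a pair $(N,\omega)$ in either of two ways:

- $N=1$ and $\omega\equiv1$;
- $N=2$, with $\omega=2$ on bridges and $\omega=1$ elsewhere.

For real $v\in H^1$ and continuous $g\ge0$ on the range of $v$,

$$
N\int_{\min v}^{\max v}g(z)\,dz\ \le\ \int_{\mathcal G}\omega\,g(v)\,|v'|\ \le\ \|v'\|\,\|\omega\,g(v)\| . \tag{8}
$$

For $N=1$, integrate along a simple path from a minimum point of $v$ to a maximum point. For $N=2$, make these two points vertices and double every bridge. The new graph has no bridges, so Menger's theorem gives two edge-disjoint paths between the points. Integrate along both.

This use of Cauchy–Schwarz goes back to Sz.-Nagy [SN]. Edge doubling is used for eigenvalue bounds in [KN].

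### 3.1 The size of $\mu_1$

**Proposition 2.** *Let $p=6$. Then*

$$
\mu_1\ge\max\Big\{\frac\pi2,\ \frac{\pi\ell}{\ell+3B}\Big\}.
$$

*If $\mathcal G$ has a bridge of length $h$, then $\mu_1\le\pi\ell/(2h)$.*

Thus $\mu_1\ge\pi/2$ always, and $\mu_1\ge\pi$ if $\mathcal G$ has a cycle covering. With the rest of the graph fixed, $\mu_1\to\pi/2$ as the length of one bridge tends to infinity, and $\liminf\mu_1\ge\pi$ as the bridges shrink to zero. These are Theorems 2.3 and 2.5 of [CDS].

The underlying bound $\lambda_2\ge\pi^2/\ell^2$ is due to Nicaise [N]. For the bound $\lambda_2\ge4\pi^2/\ell^2$ on bridgeless graphs, see Band and Lévy [BL]. The proof below recovers both.

*Proof.* Here $\mu_1=\ell\sqrt{\lambda_2}/2$. Add a constant to $\varphi_2$ to obtain a function $v$ with range $[-M,M]$. Then $\|v\|\ge1$ and $\|v'\|^2=\lambda_2$. Let $W=\int\omega^2$, which equals $\ell$ for $N=1$ and $\ell+3B$ for $N=2$. Inequality (8) with $g(z)=\sqrt{M^2-z^2}$, followed by AM–GM, gives

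$$
\frac{N\pi M^2}{2}\le\sqrt{\lambda_2}\;\|v\|\sqrt{WM^2-\|v\|^2}\le\sqrt{\lambda_2}\;\frac{WM^2}{2}.
$$

So $\sqrt{\lambda_2}\ge N\pi/W$, which proves the lower bounds.

For the upper bound, let $v=\cos(\pi x/h)$ on the bridge, extended by $\pm1$ on its two sides. Then $\|v'\|^2=\pi^2/(2h)$, and the bridge alone contributes at least $h/2$ to $\|v-\langle v\rangle\|^2$. By (1), $\lambda_2\le\pi^2/h^2$. ∎

### 3.2 The conjecture on critical ground states

For $p=6$, Dovetta [D, Theorem 1.2] proved that ground states exist exactly for $\mu\le\sqrt3\pi/4$ if $\mathcal G$ has a terminal edge, and exactly for $\mu\le\sqrt3\pi/2$ otherwise. The last remark of [CDS] conjectures that $\kappa$ is the ground state throughout this range when $\mathcal G$ has a terminal edge or a cycle covering. I know of no earlier proof. The conjecture follows by sharpening the constant in the proof of (c).

**Theorem 3.** *Let $N=1$, or let $N=2$ and suppose that $\mathcal G$ has no bridges. Every nonconstant $u\in H^1_\mu$ satisfies*

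$$
\int_{\mathcal G}|u|^6<\frac{16\mu^2}{N^2\pi^2}\|u'\|^2+\frac{\mu^3}{\ell^2}. \tag{9}
$$

*Consequently, if $2<p\le6$ and $8\gamma\ell^2\le pN^2\pi^2$, then $\kappa$ is the unique ground state up to phase. For $p=6$ this condition is $\mu\le N\sqrt3\pi/4$, so the conjecture holds.*

*Proof.* If $|u|$ is constant, (9) is clear. Otherwise put

$$
a=\min\rho,\qquad b=\max\rho,\qquad D=\int(\rho^3-1),\qquad P(s)=(b-s)(s-a)(s+a+b).
$$

Here $0\le a<1<b$ and $D>0$. Since $P(s)+s^3$ is affine and $\langle\rho\rangle=1$, we have $\int P(\rho)=\ell P(1)-D$.

Apply (8), in which now $\omega\equiv1$, to $v=|u|/\kappa$ and $g(z)=2\sqrt{P(z^2)}$. With $I=\int_a^b\sqrt{P(s)/s}\,ds$, this gives

$$
NI\sqrt D\le2\|v'\|\sqrt{D\,(\ell P(1)-D)}\le\ell P(1)\|v'\| . \tag{10}
$$

We claim that $I>\pi P(1)/4$. Fix $t$ with $0<t<\sqrt{P(1)}$. The cubic $Q(s)=P(s)-t^2s$ satisfies $Q(a)\le0<Q(1)$ and $Q(b)<0$. It therefore has roots $\alpha\in[a,1)$ and $\beta\in(1,b)$. It has no quadratic term, so

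$$
Q(s)=(\beta-s)(s-\alpha)(s+\alpha+\beta).
$$

In particular $\sqrt{P(s)/s}>t$ on $(\alpha,\beta)$. With $X=\beta-1$ and $Y=1-\alpha$,

$$
(\beta-\alpha)^2-Q(1)=(X+Y)^2-XY(3+X-Y)=\alpha(X^2-XY+Y^2)+Y^3>0 .
$$

So $\beta-\alpha>\sqrt{P(1)-t^2}$, and the layer-cake formula proves the claim:

$$
I>\int_0^{\sqrt{P(1)}}\sqrt{P(1)-t^2}\,dt=\frac\pi4P(1).
$$

Since $\|v'\|\le\|u'\|/\kappa$, inequality (10) now gives

$$
D<\frac{16\ell^2}{N^2\pi^2\kappa^2}\|u'\|^2 .
$$

Multiplying by $\kappa^6$ yields (9). Finally, (9) and the first inequality in (5) give

$$
J(u)>\frac12\Big(1-\frac{8\gamma\ell^2}{pN^2\pi^2}\Big)\|u'\|^2
$$

for every nonconstant $u\in H^1_\mu$. ∎

## Appendix: the flow near the constant

Choose $r_0>0$ such that $|u|\ge\kappa/2$ whenever $d(u)\le2r_0$. Since $f$ is smooth away from $0$ and $H^1\subset L^\infty$, the map $u\mapsto f(u)$ is bounded and Lipschitz from this set into $H^1$. The group $e^{-itA}$ preserves the $H^1$ norm and $d$.

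Picard iteration in Duhamel's formula therefore gives a unique solution, for a time that is uniform over all data with $d(u(0))\le r_0$. The solution is continuous with values in $H^1$ and $C^1$ with values in the dual of $H^1$. It can be continued as long as $d(u(t))\le r_0$. In particular, the coefficients in (7) are $C^1$.

Mass is conserved because $\operatorname{Re}(u_t,u)=0$. The function $e^{itA}u$ is $C^1$ with values in $H^1$, with derivative $ie^{itA}f(u)$. Hence

$$
\frac{d}{dt}\,\frac12\|u'\|^2=\operatorname{Re}\big(Au,\,if(u)\big)=\operatorname{Re}\big(u_t,\,f(u)\big)=\frac{d}{dt}\,\frac1p\int|u|^p .
$$

The last step is valid because $u\mapsto f(u)$ is continuous into $H^1$. So energy is conserved.

## References

- **[BL]** R. Band, G. Lévy, *Quantum graphs which optimize the spectral gap*, Ann. Henri Poincaré 18 (2017).
- **[CDS]** C. Cacciapuoti, S. Dovetta, E. Serra, *Variational and stability properties of constant solutions to the NLS equation on compact metric graphs*, Milan J. Math. 86 (2018); arXiv:1809.00053.
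- **[CJS]** X. Chang, L. Jeanjean, N. Soave, *Normalized solutions of $L^2$-supercritical NLS equations on compact metric graphs*, arXiv:2204.01043.
- **[D]** S. Dovetta, *Existence of infinitely many stationary solutions of the $L^2$-subcritical and critical NLSE on compact metric graphs*, J. Differential Equations 264 (2018); arXiv:1710.09333.
- **[FGJS]** J. Fröhlich, S. Gustafson, B. L. G. Jonsson, I. M. Sigal, *Solitary wave dynamics in an external potential*, Comm. Math. Phys. 250 (2004).
- **[FGL]** E. Faou, L. Gauckler, C. Lubich, *Sobolev stability of plane wave solutions to the cubic nonlinear Schrödinger equation on a torus*, Comm. Partial Differential Equations 38 (2013).
- **[GLT]** S. Gustafson, S. Le Coz, T.-P. Tsai, *Stability of periodic waves of 1D cubic nonlinear Schrödinger equations*, arXiv:1606.04215.
- **[GSS]** M. Grillakis, J. Shatah, W. Strauss, *Stability theory of solitary waves in the presence of symmetry, I*, J. Funct. Anal. 74 (1987).
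- **[KN]** P. Kurasov, S. Naboko, *Rayleigh estimates for differential operators on graphs*, J. Spectr. Theory 4 (2014).
- **[N]** S. Nicaise, *Spectre des réseaux topologiques finis*, Bull. Sci. Math. 111 (1987).
- **[SN]** B. Sz.-Nagy, *Über Integralungleichungen zwischen einer Funktion und ihrer Ableitung*, Acta Sci. Math. (Szeged) 10 (1941).
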